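\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[letterpaper,margin=1in]{geometry}
\swapnumbers
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Syn}{\operatorname{Syn}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\tr}{\operatorname{tr}}
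\newcommand{\res}{\operatorname{res}}
\newcommand{\infl}{\operatorname{infl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\et}{\text{\'et}}
\newcommand{\tqed}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\triangleleft$}}

\begin{document}

\title{Kahn--Priddy theorems via the cofiber of the transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$th power map of a spectrum becomes a stable map once transfers are divided out. We deduce Balderrama's smashing, motivic, and synthetic Kahn--Priddy theorems from this principle by naturality. Outside the motivic setting, this removes all genuine equivariant homotopy theory from the proofs. The argument applies unchanged to every Bousfield localization and to the synthetic spectra based on any Adams-type $\bbE_\infty$ ring.
\end{abstract}

\maketitle

\section{Introduction}

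\subsection{Background}

Fix a prime $p$. Kahn and Priddy \cite{KP72} proved that all $p$-torsion in the stable stems lies in the image of the transfer $\tr\colon\Sigma^\infty_+BC_p\to\bbS$. Balderrama \cite{Bal26} has put their theorem in the following form, where $\varphi_p(x)=x^p-x$.

\begin{theorem}\label{intro:classical}
The map $\varphi_p$ has a preferred pointed lift
\[
\begin{tikzcd}
&\Omega^\infty\Sigma^\infty_+BC_p\ar[d,"\Omega^\infty\tr"]\\
\Omega^\infty\bbS\ar[r,"\varphi_p"]\ar[ur,dashed]&\Omega^\infty\bbS.
\end{tikzcd}
\]
\tqed
\end{theorem}

As in \cite{Bal26}, a lift is called preferred if it is the output of a definite construction. The map $x\mapsto x^p$ factors through a reduced diagonal, so it is null after looping. Hence $\Omega\varphi_p\simeq-1$, and the lift splits the transfer on positive homotopy groups.

The main results of \cite{Bal26} are smashing, motivic, and synthetic versions of this theorem. Their proofs extend a method of Segal \cite{Seg74}, Crabb \cite{Cra80}, and Araki--Iriye \cite{AI82}, the last of whom credit Minami. One lifts $x^p$ and $x$ to the fixed points of a genuine $C_p$-spectrum, using the multiplicative norm and inflation. One then compares the lifts on geometric fixed points, and identifies the fiber by an Adams isomorphism. These steps are carried out afresh in each setting.

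We work instead in the cofiber $\iota\colon\bbS\to K$ of the transfer, where Theorem~\ref{intro:classical} becomes the identity $\iota(x^p)\simeq\iota(x)$. This has a proof in two steps.
\begin{enumerate}
\item By the binomial theorem, $x\mapsto\iota(x^p)$ is $\Omega^\infty$ of a map of spectra $F\colon\bbS\to K$.
\item The maps $F$ and $\iota$ agree at $1$, so they agree.
\end{enumerate}
On $\pi_0$, this is the binomial proof of Fermat's little theorem, whereas Segal's argument is the proof by counting necklaces. The advantage is that $F$ is defined naturally for every spectrum. A natural map of spectra can be carried through a localization or an Adams resolution with no further input.

The map $F$ is not new. It is the image of the Tate diagonal of Lun\o e-Nielsen--Rognes \cite{LNR12} and Nikolaus--Scholze \cite[Section III.1]{NS18}, whose short construction we include. Its relation to the diagonal of a space underlies work of Klein \cite{Kle05} and Heuts \cite{Heu21}. Jones \cite{Jon85} and Miller \cite{Mil90} derived the classical theorem from naturality of extended powers, and Nervo \cite{Ner26} has recently treated the James--Hopf map and a generalization of Jones's theorem by means of the Tate diagonal; see also Klein's transfer formula \cite{Kle26}. We therefore claim no originality for the classical case. Our contribution is to obtain the theorems of \cite{Bal26} in this way. We take their formulations from that paper, but none of its results.

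\subsection{A local Kahn--Priddy theorem}

For a spectrum $X$, write $D(X)=(X^{\otimes p})_{\h C_p}$, and let $P\colon\Omega^\infty X\to\Omega^\infty(X^{\otimes p})$ be the map $x\mapsto x^{\otimes p}$. If $X=\Sigma^\infty A$ for a pointed space $A$, let $\Delta\colon X\to X^{\otimes p}$ be the suspension of the reduced diagonal.

\begin{theorem}[\ref{thm:local}]\label{intro:local}
Let $L$ be a Bousfield localization of spectra and $X=\Sigma^\infty A$. The map
\[
\varphi_p=P-\Omega^\infty L\Delta\colon\Omega^\infty LX\to\Omega^\infty L(X^{\otimes p})
\]
has a preferred pointed lift to $\Omega^\infty LD(X)$ along the transfer, natural in $A$.
\tqed
\end{theorem}

In \cite{Bal26}, $L$ is assumed smashing, in order to identify the norm of $L\bbS$ with its inflation. Our proof needs no such comparison. It uses no genuine $C_p$-spectra, and so no multiplicative norm, geometric fixed points, or Adams isomorphism. Theorem~\ref{intro:classical} is the case $L=\id$ and $A=S^0$.

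\subsection{A motivic Kahn--Priddy theorem}

Let $B$ be a qcqs scheme on which $p$ is invertible, and let $B_{\et}C_p$ be the motivic classifying space of \'etale $C_p$-torsors.

\begin{theorem}[\ref{thm:motivic}]
The map $\varphi_p\colon\Omega^\infty\one_B\to\Omega^\infty\one_B$ of pointed motivic spaces has a preferred lift to $\Omega^\infty\Sigma^\infty_+B_{\et}C_p$ along the transfer.
\tqed
\end{theorem}

We prove the natural version for all motivic spaces. Here the simplification is modest. That version is stated in terms of Bachmann's norms \cite{Bac22} and the Adams isomorphism of Gepner--Heller \cite{GH23}, and we rely on these just as \cite{Bal26} does. What we save is one of the two maps into the fixed points that are constructed and analyzed there.

\subsection{A synthetic Kahn--Priddy theorem}

Let $E$ be an Adams-type $\bbE_\infty$ ring, and let $\nu\colon\Sp\to\Syn_E$ be the synthetic analogue functor \cite{Pst23}. Write $\one=\nu\bbS$ and $\Sigma^{s,w}\one=\Sigma^{s-w}\nu(\Sigma^w\bbS)$, so that $\tau\colon\Sigma^{0,-1}\one\to\one$. Following \cite{Bal26}, set
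\[
\Omega^\infty_{w,m}Z=\map(\Sigma^{0,w}\one,Z\otimes C(\tau^m)),\qquad 0\leq w<\infty,\quad 1\leq m\leq\infty,
\]
with the convention $C(\tau^\infty)=\one$. We recall the map $\varphi_p$ on these spaces in Definition~\ref{def:power}. Finally, let $\iota\colon X^{\otimes p}\to K(X)$ be the cofiber of the transfer $D(X)\to X^{\otimes p}$.

\begin{theorem}[\ref{thm:synthetic}]\label{intro:synthetic}
Let $X=\Sigma^\infty A$. The map $\varphi_p\colon\Omega^\infty_{*,*}\nu X\to\Omega^\infty_{*,*}\nu(X^{\otimes p})$ has a preferred pointed lift to $\Omega^\infty_{*,*}\Fib(\nu\iota)$. For $(*,*)=(0,\infty)$, it is the lift of Theorem~\ref{intro:local} for $L=\id$.
\tqed
\end{theorem}

The fiber of $\nu\iota$ can be read off from the effect of the transfer on $E$-homology. This gives both synthetic theorems of \cite{Bal26}, the first now at every prime.

\begin{cor}[\ref{cor:fp}, \ref{cor:mu}]
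On $\Omega^\infty_{*,*}$, the map $\varphi_p$ has preferred lifts along the synthetic transfers
\begin{align*}
\tr_{\bbF_p}&\colon\Sigma^{0,1}\nu D(\Sigma^n\bbS)\to\Sigma^{pn,pn}\one&&(E=\bbF_p,\ n\geq0),\\
\tr_{MU}&\colon\one\oplus\Sigma^{0,1}\nu(\Sigma^\infty BC_p)\to\one&&(E=MU),
\end{align*}
which recover the classical lifts for $(*,*)=(0,\infty)$.
\tqed
\end{cor}

This is where the most is saved. The proofs in \cite{Bal26} choose equivariant forms of $\bbF_2$ and $MU$ carrying both norms and inflations, and prove a separate synthetic Adams isomorphism for each. The first rests on regularity of an Euler class, and the second on evenness of the tensor powers of equivariant cobordism. That step is singled out there as the main obstacle to treating other $E$. It does not occur in our proof. We do retain two devices from \cite{Bal26}: the reduction to $w=0$, and the use of truncated Adams resolutions.

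\section{The local Kahn--Priddy theorem}\label{sec:local}

We work with $\infty$-categories, and naturality is always meant coherently. A spectrum $Y$ with $C_p$-action has a natural cofiber sequence
\[
Y_{\h C_p}\to Y^{\h C_p}\to Y^{\mathrm{t}C_p},
\]
and $Y^{\mathrm{t}C_p}=0$ if $Y$ is induced from the trivial group \cite[Section I.1, Lemma I.3.8]{NS18}. The transfer is the composite $Y_{\h C_p}\to Y^{\h C_p}\to Y$. Equivalently, it is obtained by applying homotopy orbits to the unit $Y\to\prod_{C_p}Y$; in particular, it commutes with tensoring by a spectrum with trivial action. Taking $Y=X^{\otimes p}$ defines the natural cofiber sequence
\[
D(X)\xrightarrow{\ \tr\ }X^{\otimes p}\xrightarrow{\ \iota\ }K(X).
\]
A pointed lift along the transfer is thus a pointed nullhomotopy of the composite with $\iota$.

The power map $P$ is the composite $\Omega^\infty X\to(\Omega^\infty X)^{\times p}\to\Omega^\infty(X^{\otimes p})$ of the diagonal with the lax monoidal structure of $\Omega^\infty$. All of the functors above vanish at $X=0$. Consequently $P$, and any homotopy between such maps that is natural in $X$, is canonically pointed.

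\begin{lemma}\label{lem:mate}
Let $F\colon X\to K(X)$ be a natural transformation. The following data determine each other:
\begin{enumerate}[label=(\alph*)]
\item a homotopy $\Omega^\infty\iota\circ P\simeq\Omega^\infty F$, natural in the spectrum $X$;
\item a homotopy $\iota\circ\Delta\simeq F_{\Sigma^\infty A}$, natural in the space $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an endofunctor $G$ of spectra, the adjunction gives an equivalence
\[
\Nat(\Omega^\infty,\Omega^\infty G)\simeq\Nat(\Sigma^\infty,G\Sigma^\infty),
\]
natural in $G$. For $G=\id$ it matches the identities. For $G=(-)^{\otimes p}$ it matches $P$ with $\Delta$, since the lax monoidal structure of $\Omega^\infty$ is adjoint to the monoidal structure of $\Sigma^\infty$. Now use naturality along $F\colon\id\to K$ and $\iota\colon(-)^{\otimes p}\to K$.
\end{proof}

\begin{lemma}\label{lem:stable}
There is a natural map of spectra $F\colon X\to K(X)$ equipped with homotopies (a) and (b).
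\end{lemma}

\begin{proof}
Set $T(X)=(X^{\otimes p})^{\mathrm{t}C_p}$. The definition of the transfer gives a map of cofiber sequences
\[
\begin{tikzcd}
D(X)\ar[r]\ar[d,equals]&(X^{\otimes p})^{\h C_p}\ar[r]\ar[d]&T(X)\ar[d]\\
D(X)\ar[r,"\tr"]&X^{\otimes p}\ar[r,"\iota"]&K(X).
\end{tikzcd}
\]
As $P$ is equivariant for the trivial action on its source, it lifts to homotopy fixed points. Hence $\Omega^\infty\iota\circ P$ factors through a natural map $\Omega^\infty X\to\Omega^\infty T(X)$.

The functor $T$ is exact. Indeed, regard a cofiber sequence $X\to Y\to Z$ as a two-step filtration of $Y$. Its $p$th tensor power is a finite equivariant filtration of $Y^{\otimes p}$ with associated graded $(X\oplus Z)^{\otimes p}$, graded by the number of factors $Z$. The bottom layer is $X^{\otimes p}$ and the top layer is $Z^{\otimes p}$. The others are induced, because $C_p$ acts freely on the nonconstant words of length $p$ in two letters. So $T(X)\to T(Y)\to T(Z)$ is a cofiber sequence.

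By the universal property of spectra, composition with $\Omega^\infty$ is fully faithful on exact functors $\Sp\to\Sp$ \cite[Corollary 1.4.2.23]{Lur17}. Our map is therefore $\Omega^\infty$ of a unique natural map $X\to T(X)$. Let $F$ be its composite with $T(X)\to K(X)$. This gives (a), and Lemma~\ref{lem:mate} gives (b).
\end{proof}

Let $L$ be a Bousfield localization, meaning any exact localization of spectra. The $L$-acyclic spectra are closed under colimits and shifts, hence under tensoring with any spectrum. So $L$-equivalences are closed under tensor products and colimits, and are preserved by $(-)^{\otimes p}$, $D$, and $K$. For any functor $G$ preserving $L$-equivalences, we have a map
\[
\kappa_G\colon G(LX)\to LG(LX)\simeq LG(X).
\]
It is natural in $X$ and $G$, and is the identity for $G=\id$. The local power map $P\colon\Omega^\infty LX\to\Omega^\infty L(X^{\otimes p})$ is the power map $P_{LX}$ of $LX$ followed by $\kappa_{(-)^{\otimes p}}$.

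\begin{theorem}\label{thm:local}
For $X=\Sigma^\infty A$, there is a preferred pointed lift, natural in $A$, in
\[
\begin{tikzcd}[column sep=huge]
&\Omega^\infty LD(X)\ar[d,"\Omega^\infty L\tr"]\\
\Omega^\infty LX\ar[r,"P-\Omega^\infty L\Delta"']\ar[ur,dashed]&\Omega^\infty L(X^{\otimes p}).
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
We have natural pointed homotopies
\[
\Omega^\infty L\iota\circ P
\simeq\Omega^\infty(\kappa_K\circ\iota_{LX})\circ P_{LX}
\simeq\Omega^\infty(\kappa_K\circ F_{LX})
\simeq\Omega^\infty LF_X
\simeq\Omega^\infty L(\iota\circ\Delta).
\]
The first and third are naturality of $\kappa$ along $\iota$ and $F$. The second is (a) for $LX$, and the fourth is (b). Subtracting gives a nullhomotopy of $\Omega^\infty L\iota\circ\varphi_p$, and the fiber of $L\iota$ is $LD(X)$.
\end{proof}

\section{The motivic Kahn--Priddy theorem}

Let $B$ be a qcqs scheme on which $p$ is invertible. In this section, $A$ is an unpointed motivic space over $B$, and we use the adjunction $\Sigma^\infty_+\dashv\Omega^\infty$ between motivic spaces and $\SH(B)$. The maps $P$ and $\Delta$ are defined as before, with the unreduced diagonal. The proof of Lemma~\ref{lem:mate} used only a monoidal adjunction, so it applies here. We need the following foundations.

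\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} There are functors $N$ and $\infl$ from nonequivariant to $C_p$-equivariant motivic objects, and functors $\res$ and $\Phi$ in the other direction, with equivalences
\[
\Phi N\simeq\Phi\infl\simeq\res\infl\simeq\id,\qquad\res N\simeq(-)^{\otimes p}.
\]
These exist for both spaces and spectra, compatibly with $\Sigma^\infty_+$. On spaces, $NA$ is $A^{\times p}$ with the cyclic action, and $\Phi$ is the fixed point functor, right adjoint to $\infl$. On spectra, $\Phi$ is the geometric fixed point functor. These are the norms and pullbacks of \cite[Sections 3.3, 3.4]{Bac22} along $B\to[B/C_p]\to B$.
\item\label{M2} On spectra, $\infl$ has a right adjoint $(-)^{C_p}$. Applying $\Phi$ and $\res$ to the counit gives natural maps
\[
\Phi Z\xleftarrow{\ q\ }Z^{C_p}\xrightarrow{\ r\ }\res Z.
\]
By isotropy separation and the Adams isomorphism, the fiber of $q$ is the spectrum $Z_{\mathbf{h}C_p}$ of motivic homotopy orbits \cite[Sections 4, 6]{GH23}. The transfer is by definition the restriction of $r$ to this fiber.
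\end{enumerate}

Set $D(X)=(NX)_{\mathbf{h}C_p}$, so that $D(\one_B)=\Sigma^\infty_+B_{\et}C_p$. Again let $\iota\colon X^{\otimes p}\to K(X)$ be the cofiber of the transfer.

\begin{theorem}\label{thm:motivic}
For $X=\Sigma^\infty_+A$, there is a preferred pointed lift, natural in $A$, in
\[
\begin{tikzcd}[column sep=huge]
&\Omega^\infty D(X)\ar[d,"\Omega^\infty\tr"]\\
\Omega^\infty X\ar[r,"P-\Omega^\infty\Delta"']\ar[ur,dashed]&\Omega^\infty(X^{\otimes p}).
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
For every motivic spectrum $Y$, we define $F$ as the map on cofibers in
\[
\begin{tikzcd}
D(Y)\ar[r]\ar[d,equals]&(NY)^{C_p}\ar[r,"q"]\ar[d,"r"]&\Phi NY\simeq Y\ar[d,"F"]\\
D(Y)\ar[r,"\tr"]&Y^{\otimes p}\ar[r,"\iota"]&K(Y).
\end{tikzcd}
\]
Let $d\colon\infl A\to NA$ be the equivariant diagonal, adjoint to $A\simeq\Phi NA$. Then $\Phi d$ is the identity and $\res d$ is the diagonal. The adjoint $s\colon X\to(NX)^{C_p}$ of $\Sigma^\infty_+d$ therefore satisfies $qs\simeq\id$ and $rs\simeq\Delta$, and so
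\[
\iota\Delta\simeq\iota rs\simeq Fqs\simeq F_X.
\]
This is (b), and Lemma~\ref{lem:mate} supplies (a). The latter is pointed because $N0=\Sigma^\infty_+N\emptyset=0$, so that $K(0)=0$. Together they give $\Omega^\infty\iota\circ P\simeq\Omega^\infty(\iota\Delta)$, and hence the lift.
\end{proof}

\section{The synthetic Kahn--Priddy theorem}

\subsection{Preliminaries}

Let $E$ be an Adams-type $\bbE_\infty$ ring, and write $\tau_{<m}$ for truncation. We use the following general properties of $\Syn_E$.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The functor $\nu$ is additive, fully faithful, and lax symmetric monoidal, and the map $\nu E\otimes\nu Y\to\nu(E\otimes Y)$ is an equivalence for all $Y$ \cite[Section 4, Lemma 4.24]{Pst23}.
\item\label{S2} A cofiber sequence of spectra whose first map is injective on $E$-homology is preserved by $\nu$ \cite[Lemma 4.23]{Pst23}.
\item\label{S3} For the natural $t$-structure, which is compatible with the tensor product, the map $\nu Y\to\nu Y\otimes C(\tau)$ is the $0$-truncation \cite[Lemma 4.29]{Pst23}. By induction, $\nu Y\otimes C(\tau^m)=\tau_{<m}\nu Y$. In particular, the $C(\tau^m)$ form a tower of commutative algebras.
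\item\label{S4} If $M$ is an $E$-module, then $\pi_{s,w}\nu M$ maps isomorphically to $\pi_sM$ for $s\geq w$, and vanishes for $s<w$ \cite[Proposition 4.60]{Pst23}.
\item\label{S5} For $m<\infty$ and every spectrum $Y$, the object $\nu Y\otimes C(\tau^m)$ is the totalization of its tensor product with $(\nu E)^{\otimes\bullet+1}$ \cite[Lemma A.12]{BHS23}.
\end{enumerate}

Abbreviate $U_m(Y)=\Omega^\infty_{0,m}\nu Y$. By \ref{S1} and \ref{S3}, this is a tower of lax symmetric monoidal functors from spectra to spaces, with $U_\infty=\Omega^\infty$.

\begin{defn}\label{def:power}
The map $P\colon\Omega^\infty_{w,m}\nu X\to\Omega^\infty_{w,m}\nu(X^{\otimes p})$ sends $x$ to $\tau^{(p-1)w}x^{\otimes p}$, where the power is formed using the lax monoidal structure of $\nu$ and the product of $C(\tau^m)$. For $X=\Sigma^\infty A$, set $\varphi_p=P-\Omega^\infty_{w,m}\nu\Delta$.
\tqed
\end{defn}

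For $w=0$, this is the power map of the lax monoidal functor $U_m$. The remaining cases are determined by that one.

\begin{lemma}\label{lem:weight}
For $w>0$, the map $P$ on $\Omega^\infty_{w,m}\nu X$ is induced by the power maps of $U_{w+m}$ and $U_w$ through the fiber sequence
\[
\Omega^\infty_{w,m}\nu X\to U_{w+m}(X)\to U_w(X).
\]
\end{lemma}

\begin{proof}
The fiber $I=\Sigma^{0,-w}\one$ of $\one\to C(\tau^w)$ is a nonunital commutative algebra, with product given by $\tau^w$. Thus $P$ is the power map of $\map(\one,\nu(-)\otimes I\otimes C(\tau^m))$. By \ref{S3} we have $I\otimes C(\tau^m)=\tau_{<w+m}I$, and truncation of connective objects is multiplicative. Truncating $I\to\one\to C(\tau^w)$ therefore gives a fiber sequence
\[
I\otimes C(\tau^m)\to C(\tau^{w+m})\to C(\tau^w)
\]
of nonunital commutative algebras, which induces the sequence in the statement.
\end{proof}

The next lemma says that the tower $U_*$ can be recovered from ordinary infinite loop spaces, in a way that respects unstable maps.

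\begin{lemma}\label{lem:descent}
Let $X$ and $Y$ be spectra, and let
\[
f_{m,R},\ g_{m,R}\colon U_m(R\otimes X)\to U_m(R\otimes Y)
\]
be pointed maps, natural in $1\leq m\leq\infty$ and in the $\bbE_\infty$ ring $R$. A pointed homotopy $f_{\infty,R}\simeq g_{\infty,R}$ that is natural in $R$ determines a pointed homotopy $f_{*,\bbS}\simeq g_{*,\bbS}$ of maps of towers, extending the given one at $m=\infty$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the functor that sends an augmented cosimplicial pointed space $Z^{-1}\to Z^\bullet$ to the tower
\[
Z^{-1}\to\cdots\to\Tot\tau_{<2}Z^\bullet\to\Tot\tau_{<1}Z^\bullet.
\]
Consider the augmented cosimplicial ring $\bbS\to E^{\otimes\bullet+1}$. For $m<\infty$, we have maps
\[
U_m(X)\longrightarrow\Tot U_m(E^{\otimes\bullet+1}\otimes X)\longleftarrow\Tot\tau_{<m}U_\infty(E^{\otimes\bullet+1}\otimes X).
\]
The first is an equivalence by \ref{S1} and \ref{S5}. The second exists and is an equivalence because, by \ref{S4}, the map $U_\infty(M)\to U_m(M)$ is the truncation $\tau_{<m}$ for every $E$-module $M$. These maps are compatible as $m$ varies, and lie under $U_\infty(X)$. They identify the tower $U_*(X)$ with $\Theta\,U_\infty(E^{\otimes\bullet+1}\otimes X)$, and likewise for $Y$.

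The first map commutes with $f$ by naturality in $R$. The second does so by naturality in $m$ and the universal property of truncation. Hence $f_{*,\bbS}\simeq\Theta(f_{\infty,E^{\otimes\bullet+1}})$, and the same holds for $g$. Now apply $\Theta$ to the given homotopy.
\end{proof}

\subsection{The general synthetic Kahn--Priddy theorem}

We return to the functor $K$ and the map $F$ of Section~\ref{sec:local}. For an $\bbE_\infty$ ring $R$, multiplication gives an equivariant map $(R\otimes X)^{\otimes p}\to R\otimes X^{\otimes p}$, with trivial action on the factor $R$ of the target. On cofibers of transfers it induces a map
\[
\mu\colon K(R\otimes X)\to R\otimes K(X),
\]
which is natural in $R$ and $X$, and is the identity for $R=\bbS$.

\begin{theorem}\label{thm:synthetic}
For $X=\Sigma^\infty A$, there are preferred pointed lifts in
\[
\begin{tikzcd}
&\Omega^\infty_{w,m}\Fib(\nu\iota)\ar[d]\\
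\Omega^\infty_{w,m}\nu X\ar[r,"\varphi_p"']\ar[ur,dashed]&\Omega^\infty_{w,m}\nu(X^{\otimes p})
\end{tikzcd}
\]
for all $0\leq w<\infty$ and $1\leq m\leq\infty$. They are natural in $A$ and $m$, and compatible with the fiber sequences of Lemma~\ref{lem:weight}. For $(w,m)=(0,\infty)$, the lift is that of Theorem~\ref{thm:local} for $L=\id$.
\end{theorem}

\begin{proof}
Consider the maps $U_m(R\otimes X)\to U_m(R\otimes K(X))$ given by
\[
f_{m,R}=U_m(\mu\circ\iota_{R\otimes X})\circ P,\qquad g_{m,R}=U_m(\mu\circ F_{R\otimes X}).
\]
For $m=\infty$, the homotopy (a) of Lemma~\ref{lem:stable} for the spectrum $R\otimes X$ identifies them, naturally in $R$. Lemma~\ref{lem:descent} and (b) now give homotopies of maps of towers
\[
U_*(\iota)\circ P\simeq U_*(F_X)\simeq U_*(\iota\circ\Delta).
\]
Subtracting gives a pointed nullhomotopy of $U_*(\iota)\circ\varphi_p$, and so the lifts for $w=0$. At $m=\infty$ we have used exactly (a) and (b), as in Theorem~\ref{thm:local}. The lifts for $w>0$ follow on passing to fibers, by Lemma~\ref{lem:weight}.
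\end{proof}

When $X=\bbS$ we again have $\Omega\varphi_p\simeq-1$. So $\Fib(\nu\iota)\to\one$ induces compatibly split surjections on $\pi_{s,w}(-\otimes C(\tau^m))$ for all $s\geq1$, $w\geq0$, and $1\leq m\leq\infty$.

It remains to name this fiber. Suppose that $t\colon V\to Y$ vanishes on $E$-homology, and let $j\colon Y\to W$ be its cofiber. By \ref{S2}, $\nu Y\to\nu W\to\nu\Sigma V$ is a cofiber sequence. It rotates to a cofiber sequence
\begin{equation}\label{eq:lift}
\Sigma^{0,1}\nu V\xrightarrow{\ t/\tau\ }\nu Y\xrightarrow{\ \nu j\ }\nu W.
\end{equation}
This defines the canonical factorization $t/\tau$ of $\nu t$ through $\tau$, which is the construction used for the synthetic transfers of \cite{Bal26}. Applying $\Omega^\infty_{0,\infty}$ to \eqref{eq:lift} returns $\Omega^\infty$ of the sequence $V\to Y\to W$.

\subsection{The \texorpdfstring{$\bbF_p$}{Fp}-synthetic Kahn--Priddy theorem}

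Let $E=\bbF_p$ and $X=\Sigma^n\bbS$ with $n\geq0$. The group $H_{pn}(D(X);\bbF_p)$ is generated by the bottom cell $X^{\otimes p}\to D(X)$. On this cell the transfer is $\sum_{g\in C_p}g$, which has degree $p$ or $0$. So the transfer vanishes on mod $p$ homology, and we may set $\tr_{\bbF_p}=\tr/\tau$. For $p=2$, the spectrum $D(X)$ is the suspended stunted projective spectrum $\Sigma^nP^\infty_n$.

\begin{cor}\label{cor:fp}
The map $\varphi_p\colon\Omega^\infty_{*,*}\Sigma^{n,n}\one\to\Omega^\infty_{*,*}\Sigma^{pn,pn}\one$ has a preferred lift along
\[
\tr_{\bbF_p}\colon\Sigma^{0,1}\nu D(\Sigma^n\bbS)\to\Sigma^{pn,pn}\one.
\]
For $(*,*)=(0,\infty)$, it is the lift of Theorem~\ref{thm:local} for $L=\id$ and $A=S^n$.
\end{cor}

\begin{proof}
By \eqref{eq:lift}, $\tr_{\bbF_p}$ is the fiber of $\nu\iota$. Apply Theorem~\ref{thm:synthetic}.
\end{proof}

\begin{ex}
For $n=0$ and $m=1$, the surjectivity in this argument can be seen on cobar complexes. The map $\mu F\colon E^{\otimes\bullet+1}\to E^{\otimes\bullet+1}\otimes K(\bbS)$ is a map of Adams resolutions extending $\iota$, so it computes the effect of $\iota$ on $\operatorname{Ext}$. By (a) it vanishes on $\pi_t$ for $t>0$, because $P$ does. The long exact sequence in $\operatorname{Ext}$ then shows that the algebraic transfer is onto in positive internal degrees. At $p=2$, this is Lin's algebraic Kahn--Priddy theorem \cite{Lin81}, in the form for $\Sigma^\infty_+BC_2$.
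\tqed
\end{ex}

\subsection{The \texorpdfstring{$MU$}{MU}-synthetic Kahn--Priddy theorem}

Let $E=MU$ and $X=\bbS$. Write the transfer as
\[
(p,t)\colon\bbS\oplus\Sigma^\infty BC_p\to\bbS.
\]
The Atiyah--Hirzebruch spectral sequence shows that $MU_*\Sigma^\infty BC_p$ lies in odd degrees. So $t$ vanishes on $MU$-homology, and we may set $\tr_{MU}=(p,t/\tau)$.

\begin{cor}\label{cor:mu}
The map $\varphi_p\colon\Omega^\infty_{*,*}\one\to\Omega^\infty_{*,*}\one$ has a preferred lift along
\[
\tr_{MU}\colon\one\oplus\Sigma^{0,1}\nu(\Sigma^\infty BC_p)\to\one.
\]
For $(*,*)=(0,\infty)$, it is the lift of Theorem~\ref{thm:local} for $L=\id$ and $A=S^0$.
\end{cor}

\begin{proof}
Let $j\colon\bbS\to W$ be the cofiber of $t$, so that $K(\bbS)$ is the cofiber of $j\circ p$. Both $j$ and $p$ are injective on $MU$-homology. By \ref{S2}, $\nu K(\bbS)$ is the cofiber of $\nu j\circ p\colon\one\to\nu W$, and by \eqref{eq:lift}, $\nu j$ is the cofiber of $t/\tau$. Therefore $\nu\iota$ is the cofiber of $(p,t/\tau)$, compatibly with the defining sequence of $K(\bbS)$. Apply Theorem~\ref{thm:synthetic}.
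\end{proof}

\end{document}
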